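\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\mathop{\rm Im}}
\def\qed{\hfill$\blacksquare$\smallskip}
\allowdisplaybreaks
\begin{document}

\title{Strong admissibility without recurrence:\\ an exact criterion for location families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given an improper prior, Eaton proved in 1992 that the recurrence of an associated Markov chain makes the posterior mean of every bounded function of the parameter admissible. We show that the converse is false. A counterexample is the bivariate Cauchy location model with the flat prior. More generally, for any radially nonincreasing error density on $\R^d$, we prove that the flat prior has this property for all bounded vector-valued functions if and only if $\int_1^\infty R^{1-d}L(R)^{-2}dR=\infty$, where $L(R)=\sup_{r\le R}r\PP(|\ep|>r)$ and $\ep$ is the error. For Student errors with $\alpha$ degrees of freedom the condition is $d\le\min(2\alpha,2)$, whereas recurrence means $d\le\min(\alpha,2)$.
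\end{abstract}

{\bf 2020 AMS Classification Numbers:} 62C15, 62F15, 60G50.

\section{Introduction}

Let $\ep$ be a random vector in $\R^d$ with density $f$, and suppose that we observe $X=\theta-\ep$, where $\theta\in\R^d$ is unknown. If the Lebesgue measure is used as a prior, the posterior law of $\theta$ given $X=x$ is the law of $x+\ep$. A bounded function $\varphi:\R^d\to\R^q$ of the parameter is then estimated by
\[
P\varphi(x)=\E\,\varphi(x+\ep).
\]
The prior is called \emph{strongly admissible} if, for every $q$ and every bounded measurable $\varphi$, this estimator is almost admissible for the quadratic loss. This means that an estimator whose risk is nowhere larger can have a smaller risk only on a null set of parameters.

The notion makes sense for any model and any prior with a proper posterior, and the basic theorem about it is due to Eaton \cite{Ea92}. Consider the Markov chain which draws an observation from the model and then a new parameter from the posterior. If this chain is locally recurrent, then the prior is strongly admissible (see also \cite[Theorem 1]{HTL}). In our setting the chain is the random walk whose step is the difference of two independent copies of $\ep$. For a radially nonincreasing $f$ it is recurrent exactly when
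\begin{equation}\label{rec}
\int_1^\infty\frac{dR}{R^{d-1}\,\E\min(|\ep|^2,R^2)}=\infty .
\end{equation}

For the estimation of a normal mean \cite{Br71} or of a Poisson mean \cite{Jo}, the link between admissibility and recurrence works in both directions, under regularity conditions. For Eaton's theorem the converse has, to our knowledge, remained undecided. We prove here that it fails, and we find the condition that replaces recurrence. Put
\[
T(r)=\PP(|\ep|>r),\qquad L(R)=\sup_{0<r\le R}rT(r).
\]
For every radially nonincreasing $f$, the flat prior is strongly admissible if and only if
\begin{equation}\label{crit}
\int_1^\infty\frac{dR}{R^{d-1}L(R)^2}=\infty
\end{equation}
(Theorem \ref{char}). The Cauchy law in the plane satisfies (\ref{crit}) and does not satisfy (\ref{rec}).

The reason for the difference is the following. Suppose that the prior is cut off at distance $R$, and that this changes the posterior on an event of small probability $p$. Eaton's argument measures the change by the squared Hellinger distance, which is of order $p$. The effect on the Bayes risk for a bounded function is only of order $p^2$. In the borderline cases we also need the cancellation in $\E[\ep\,\varphi(x+\ep);|\ep|\le R]$, and this explains the weak first moment $L$ in (\ref{crit}).

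The literature that followed \cite{Ea92} is reviewed in \cite{Ea04}. It provides new ways of checking recurrence \cite{HR,EHJL,HTL} and chains adapted to the function being estimated \cite{Ea01,SJ}. All these results deduce admissibility from recurrence. For prediction under the Kullback--Leibler loss, the recent paper \cite{TM} obtains admissibility in the Cauchy model for $d=1$ and inadmissibility for $d\ge2$, so the plane behaves differently for that loss. We use two classical ideas. The first is to test a dominating estimator against a family of priors and to derive an inequality that forces a blow-up, as in \cite{Ka,St59,JS}. The second is Stein's necessary condition \cite{St55}. The role of the dimension three in location problems goes back to \cite{JS,Br66}.

Our results add three things. First, they give strong admissibility in transient models. Second, for an arbitrary density in dimension $d\le2$ they require only $\E|\ep|^{d/2}<\infty$ (Theorem \ref{suff}), while the moment condition that ensures recurrence is $\E|\ep|^d<\infty$. Third, the criterion (\ref{crit}) is exact and assumes no regularity of the tail. Some authors, for instance \cite{HTL}, define strong admissibility with $q=1$ only. Our counterexample and our sufficient conditions hold a fortiori in that sense. The proof that (\ref{crit}) is necessary uses vector-valued functions; Remark \ref{scalar} describes what we know for $q=1$.

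Section 2 gathers the notation and some elementary estimates. In Section 3 we prove the sufficient condition, the converse and the characterization. Section 4 compares (\ref{crit}) with (\ref{rec}) for several distributions, and Section 5 constructs an explicit dominating estimator.

\section{Preliminaries}

We write $B(z,r)$ for a ball and $B_r=B(0,r)$. The letters $C,c$ stand for positive constants that may depend on $d$ and $f$, and $A\asymp B$ means $cA\le B\le CA$. We identify $\mathbb C^q$ with $\R^{2q}$. Put $\hat f(\xi)=\E e^{i\xi\cdot\ep}$ and
\[
\omega(R)=\E\min\Big(1,\frac{|\ep|^2}{R^2}\Big),\qquad
N(R)=\sup_{t\in\R^d}\big|\E[\ep\, e^{it\cdot\ep};|\ep|\le R]\big| .
\]
The function $\omega$ is nonincreasing, $R^2\omega(R)$ is nondecreasing, and $T\le\omega$.

The risk of an estimator $\delta$ of $\varphi$ is ${\cal R}(\delta,\theta)=\E|\delta(\theta-\ep)-\varphi(\theta)|^2$. For an integrable $g\ge0$ define
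\[
{\cal C}_\varphi g=P(g\varphi)-Pg\,P\varphi,\qquad
\Delta_\varphi(g)=\int\frac{|{\cal C}_\varphi g|^2}{Pg}\,dx ,
\]
with $0/0=0$. Thus ${\cal C}_\varphi g(x)$ is the covariance of $g(x+\ep)$ and $\varphi(x+\ep)$. Expanding the square shows that, for bounded $h$,
\begin{equation}\label{gain}
\int g(\theta)\big[{\cal R}(P\varphi,\theta)-{\cal R}(P\varphi+h,\theta)\big]d\theta
=\int\big(2h\cdot{\cal C}_\varphi g-|h|^2Pg\big)dx .
\end{equation}
The next lemma is the form of Stein's condition \cite{St55} that we need.

\begin{lemma}\label{stein}
Let $\varphi$ and $a\ge0$ be bounded and continuous, with $a\not\equiv0$. If $\Delta_\varphi(g)\ge\int ga$ for every nonnegative $g\in C_c^\infty(\R^d)$, then $P\varphi$ is not almost admissible.
\end{lemma}
{\bf Proof: }
The estimators with $|\delta|\le\|\varphi\|_\infty$ form a convex, weak$^*$ compact subset of $L^\infty$. The function
\[
F(\delta,g)=\int g\,[{\cal R}(\delta,\cdot)-{\cal R}(P\varphi,\cdot)+a]
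\]
is linear in $g$, and convex and weak$^*$ lower semicontinuous in $\delta$. By (\ref{gain}), its minimum in $\delta$ is attained at $P(g\varphi)/Pg$ and equals $\int ga-\Delta_\varphi(g)\le0$. Under these convexity and compactness conditions $\min_\delta\sup_gF=\sup_g\min_\delta F$ (Fan \cite{Fan}). Hence one $\delta$ satisfies $F(\delta,g)\le0$ for all $g$. Both risks are continuous in $\theta$, so ${\cal R}(\delta,\cdot)\le{\cal R}(P\varphi,\cdot)-a$ everywhere. \qed

We call $f$ \emph{unimodal} if it is a nonincreasing function of $|y|$. In this case $\ep$ has the law of $VU$, where $U$ is uniform on $B_1$ and $V>0$ is independent of $U$. Such laws, with an atom of $V$ at $0$ allowed, will be called \emph{ball mixtures}. They are stable under convolution and under mixing. For unimodal $f$ put
\[
c(R,\tau)=\E[\ep_1\sin(\tau\ep_1);|\ep|\le R].
\]

\begin{lemma}\label{uni}
Let $f$ be unimodal. Then

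(a) $\omega(R)\asymp\E\min(1,V^2/R^2)\asymp1-\hat f(\xi)$ for $|\xi|=1/R$, and $\hat f$ is $C^1$ outside the origin;

(b) $L(R)/R$ is nonincreasing, $L(R)^2\le R^2\omega(R)$, $R\omega(R)\le2L(R)$ and $N(R)\le CL(R)$;

(c) $|c(R,\tau)|\le C/|\tau|$ and $L(R)\le C\big(R\omega(R)+\sup_\tau|c(R,\tau)|\big)$.
\end{lemma}
{\bf Proof: }
The function $u(\xi)=\E e^{i\xi\cdot U}$ satisfies $1-u(\xi)\asymp\min(1,|\xi|^2)$ and $|\nabla u(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. Moreover $|U|\le1$ and $\PP(|U|>1/2)\ge1/2$. Since $\hat f(\xi)=\E u(V\xi)$, this gives (a).

For $R<r\le R'$ we have $rT(r)/R'\le T(R)\le L(R)/R$, so $L(R)/R$ is nonincreasing. The next two bounds in (b) follow from $(rT(r))^2\le r^2\omega(r)$ and from $R^2\omega(R)=2\int_0^RrT(r)dr$. With $V'=\min(V,R)$, conditioning on $V$ gives
\[
\big|\E[\ep\, e^{it\cdot\ep};|\ep|\le R]\big|\le C\,\E\Big[V'\min\Big(V'|t|,\frac1{V'|t|}\Big)\Big].
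\]
This proves the first bound in (c). Now split the expectation into the events $V>R$ and $2^{-j-1}R<V\le2^{-j}R$, $j\ge0$. Since $r\PP(V>r)\le4L(R)$ for $r\le R$, and since $\sum_j\min(2^{-j}R|t|,2^j/(R|t|))\le C$, we get $N(R)\le CL(R)$.

Finally let $Z$ be a standard normal variable and $r\le R$. By isotropy,
\[
\E[Z\,c(R,Z/r)]=\frac1r\E\big[\ep_1^2e^{-\ep_1^2/2r^2};|\ep|\le R\big]\ge c\,r\,\PP(r/2<|\ep|\le r).
\]
Summing over the radii $2r,4r,\dots$ that do not exceed $R$, we obtain $T(r)\le T(R/2)+Cr^{-1}\sup_\tau|c(R,\tau)|$. As $T(R/2)\le4\omega(R)$, (c) follows. \qed

We will use the weights
\[
w_R(x)=(1+|x|/R)^{-\gamma},\qquad \gamma=3d/4 .
\]
For every ball mixture $\mu$ and every $R>0$,
\begin{equation}\label{A1}
\mu*w_R^p\le Cw_R^p,\qquad p\in\{1,7/6\}.
\end{equation}
Indeed, it is enough to bound the average of $w_R^p$ over a ball $B(x,r)$. This is immediate if $r\le|x|/2$. Otherwise $B(x,r)\subset B_{3r}$, and we use $p\gamma<d$.

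For $g\ge0$ put $g^*=\sup_{r\ge1}r^{-d}\int_{B_r}g$. If $f$ is unimodal and $W\ge0$ is radially nonincreasing, then so is $PW$. Integrating over the level sets of $W$ and of $PW$ gives
\begin{equation}\label{star}
\int(g+Pg)\,W\le Cg^*\big(\|W\|_1+\|W\|_\infty\big).
\end{equation}
Throughout, $\psi$ is a smooth radial function with $1_{B_2}\le\psi\le1_{B_3}$.

\section{The general theory}

\subsection{A sufficient condition for strong admissibility}

In this paragraph $f$ is an arbitrary density.

\begin{prop}\label{main1}
Let $\lambda$ be a nonincreasing function on $[1,\infty)$ such that $\omega(R)+N(R)/R\le\lambda(R)$. Put $\lambda_k=\lambda(2^k)$ and $\rho_k=2^{-kd}\lambda_k^{-2}$. If $\sum_{k\ge0}\rho_k=\infty$, then $P\varphi$ is admissible for every bounded measurable $\varphi:\R^d\to\R^q$.
\end{prop}
{\bf Proof: }
We may assume $|\varphi|\le1$. Suppose that the risk of $P\varphi+h$ is nowhere larger than that of $P\varphi$. Projecting onto the unit ball does not increase the risk, so we may assume $|h|\le2$. It suffices to show that $h=0$ almost everywhere. We suppose the contrary and prove that $\sum\rho_k<\infty$.

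\emph{Step 1: estimates at one scale.} Let $R\ge1$ satisfy $T(R)\le1/2$, and take $g=\psi((\cdot-z)/R)$. Then $Pg\ge1/2$ on $B(z,R)$, and (\ref{gain}) gives
\begin{equation}\label{ric}
\int_{B(z,R)}|h|^2\le4\int|h|\,|{\cal C}_\varphi g| .
\end{equation}
We have ${\cal C}_\varphi g(x)=\E[(g(x+\ep)-g(x))(\varphi(x+\ep)-P\varphi(x))]$. Using Taylor's formula on the event $|\ep|\le R$, we find
\[
|{\cal C}_\varphi g(x)|\le C\omega(R)+|\nabla g(x)|\Big(\big|\E[\ep\otimes\varphi(x+\ep);|\ep|\le R]\big|+N(R)\Big).
\]
The expectation on the right is a Fourier multiplier acting on $\varphi$, with symbol bounded by $N(R)$. For $x\in B(z,4R)$ it involves only $\varphi1_{B(z,5R)}$. By Plancherel's theorem, and since $\nabla g=0$ on $B(z,2R)$,
\begin{equation}\label{near}
\|{\cal C}_\varphi g\|_{L^2(B(z,4R))}\le C\lambda(R)R^{d/2},\qquad |{\cal C}_\varphi g|\le C\lambda(R)\ \mbox{ on }B(z,2R).
\end{equation}
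If $|x-z|>4R$ and $g(x+\ep)\ne0$, then $|x-z|/4<|\ep|<2|x-z|$. So for such $x$,
\begin{equation}\label{far}
|{\cal C}_\varphi g(x)|\le2\,\E\big[g(x+\ep);\,|x-z|/4<|\ep|<2|x-z|\big].
\end{equation}
Let $H(R)=\sup_z\|h\|_{L^2(B(z,R))}$, which is finite. For every $y$ we have $\int|h(x)|g(x+y)dx\le CR^{d/2}H(R)$. Thus (\ref{ric})--(\ref{far}) yield $H(R)^2\le C(\lambda(R)+T(R))R^{d/2}H(R)$. For large $k$ we conclude that
\begin{equation}\label{apriori}
H(2^k)\le C\rho_k^{-1/2}.
\end{equation}

\emph{Step 2: summation over the scales.} Let ${\cal K}=\{k\ge1:\lambda_k\le2^{-1/4}\lambda_{k-1}\}$. If $k\ge1$ is not in ${\cal K}$, then $\rho_k\le2^{-1/2}\rho_{k-1}$. It is therefore enough to prove that $\sum_{k\in{\cal K}}\rho_k<\infty$.

Put $S_k=\int_{B_{2^k}}|h|^2$, and choose $k_0\ge0$ with $S_{k_0}>0$ and $T(2^{k_0})\le1/2$. For $n\in\mathbb Z$ let
\[
I_n=\{k\ge k_0:\ 2^n\le S_k<2^{n+1}\}.
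\]
These sets cover all $k\ge k_0$, and they are empty when $n$ is very negative. The proof will be complete once we show that
\begin{equation}\label{block}
\sum_{k\in I_n\cap{\cal K}}\rho_k\le C2^{-n}.
\end{equation}

Fix a nonempty $I_n$ and let $J=\sup I_n\le\infty$. By (\ref{apriori}) each term of (\ref{block}) is at most $C2^{-n}$, so we only have to consider $k\le J-2$. For $j\in\mathbb Z$ let $e_j$ be the norm of $h1_{B_{2^J}}$ in $L^2(\{2^{j-1}<|x|\le2^j\})$. Then $\sum e_j^2\le2^{n+1}$. Put $p_j=\PP(2^j<|\ep|\le2^{j+1})$.

We apply (\ref{ric}) with $z=0$ and $R=2^k$, and split the integral into three regions.

By (\ref{near}), the region $|x|\le4R$ contributes at most $C\rho_k^{-1/2}\sum_{j\le k+2}2^{(j-k)d/2}e_j$.

By (\ref{far}) and the Cauchy--Schwarz inequality, the region $4R<|x|\le2^J$ contributes at most $CR^{d/2}\sum_{j\ge k}p_j(e_j+\dots+e_{j+3})$.

By (\ref{far}) and (\ref{apriori}), the region $|x|>2^J$ contributes at most $CT(2^{J-2})R^{d/2}H(R)\le C\rho_k^{-1/2}z_k$, where $z_k=2^{kd/2}\lambda_{J-2}$. We set $z_k=0$ if $J=\infty$.

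Altogether $2^n\rho_k^{1/2}\le C(y_k+z_k)$, with
\[
y_k=\sum_{j\le k+2}2^{(j-k)d/2}e_j+\sum_{j\ge k}\frac{p_j}{\lambda_k}(e_j+\dots+e_{j+3}).
\]
We also have $\rho_k\le z_k^{-2}$, because $\lambda_k\ge\lambda_{J-2}$. Consequently
\[
\rho_k\le C4^{-n}y_k^2+C\min(4^{-n}z_k^2,z_k^{-2}).
\]
The sequence $z_k$ is geometric, so the sum of the minima is at most $C2^{-n}$. Next,
\[
\sum_{j\ge k}\frac{p_j}{\lambda_k}\le1,\qquad \sum_{k\in{\cal K},\,k\le j}\frac{p_j}{\lambda_k}\le C\frac{p_j}{\lambda_j}\le C,
\]
the second bound because $\lambda_k$ decreases geometrically along ${\cal K}$. By Schur's test and Young's inequality, $\sum_{k\in{\cal K}}y_k^2\le C\sum e_j^2\le C2^n$. This proves (\ref{block}). \qed

Since $\lambda$ is monotone, the condition $\sum\rho_k=\infty$ is equivalent to $\int_1^\infty R^{-d-1}\lambda(R)^{-2}dR=\infty$.

\begin{theorem}\label{suff}
Let $f$ be any density on $\R^d$. If
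\[
\int_1^\infty\frac{dR}{R^{d-1}\big(\E\min(|\ep|,R)\big)^2}=\infty,
\]
then the flat prior is strongly admissible. This is the case whenever $d\le2$ and $\E|\ep|^{d/2}<\infty$.
\end{theorem}
{\bf Proof: }
Apply Proposition \ref{main1} with $\lambda(R)=2\E\min(1,|\ep|/R)$. For the last assertion use $\min(|\ep|,R)\le R^{1-d/2}|\ep|^{d/2}$. \qed

\subsection{The converse in dimension at least three}

From now until the end of Section 3, $f$ is unimodal. In particular $P$ is symmetric.

\begin{prop}\label{high}
If $d\ge3$, there is a bounded $\varphi:\R^d\to\mathbb C^d$ such that $P\varphi$ is not almost admissible.
\end{prop}
{\bf Proof: }
Write $\hat f(\xi)=F(|\xi|)$, and choose $\tau>0$ with $F'(\tau)\ne0$. Let $t_j$ be $\tau$ times the $j$-th basis vector, and $\varphi_j(\theta)=e^{it_j\cdot\theta}$. Then ${\cal C}_{\varphi_j}g=\varphi_jK_jg$, where $K_j$ is the convolution operator with symbol
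\[
m_j(\xi)=\hat f(t_j+\xi)-\hat f(t_j)\hat f(\xi).
\]
Since $m_j(\xi)-m_j(-\xi)=2F'(\tau)\xi_j+o(|\xi|)$, we have $\sum_j(|m_j(\xi)|^2+|m_j(-\xi)|^2)\ge c|\xi|^2$ on a ball $B$ around $0$.

Let $a$ be an even Schwartz probability density whose Fourier transform is supported in $B$. For a nonnegative $g\in C_c^\infty$ put $G=a*g$. By the Cauchy--Schwarz inequality,
\[
|K_jG|^2\le\Big(a*\frac{|K_jg|^2}{Pg}\Big)(a*Pg)\le\|G\|_\infty\;a*\frac{|K_jg|^2}{Pg}.
\]
We integrate, sum over $j$ and use that $|\hat G|$ is even. This gives $\int|\xi|^2|\hat G|^2\le C\|G\|_\infty\Delta_\varphi(g)$. Hence
\[
\|G\|_\infty^2\le C\Big(\int_B|\hat G|\Big)^2\le C\|G\|_\infty\Delta_\varphi(g)\int_B\frac{d\xi}{|\xi|^2}.
\]
The last integral is finite, so $\Delta_\varphi(g)\ge cG(0)=c\int ga$. Lemma \ref{stein} applies. \qed

\subsection{The converse in dimensions one and two}

In this paragraph $d\le2$ and the integral in (\ref{crit}) is finite. With $L_k=L(2^k)$ and $\rho_k=2^{(2-d)k}L_k^{-2}$, this means that $\sum\rho_k<\infty$. In particular $L(R)\to\infty$, and $R^2\omega(R)\to\infty$ by Lemma \ref{uni}(b).

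Our aim is to bound $g^*$ in terms of ${\cal C}_\varphi g$, for a well chosen $\varphi$ and every nonnegative $g\in C_c^\infty$. A single plane wave detects the long jumps of $\ep$ and produces the quantity $R\omega(R)$. To reach $L(R)$ we will add plane waves whose frequency depends on the distance to the origin.

Fix $t\ne0$ with $\kappa=\hat f(t)\ne0$. Let $\varphi$ be any bounded function having $e^{it\cdot\theta}$ as one of its coordinates, and put
\[
Y(R)=\int|{\cal C}_\varphi g|\,w_R .
\]
The constants below depend neither on $g$ nor on $\varphi$. Consider the symmetric convolution operators
\[
Dg(x)=\E[\cos(t\cdot\ep)(g(x+\ep)-g(x))],\qquad K=\kappa(I-P)+D .
\]
The function $Kg$ is the real part of $e^{-it\cdot x}$ times the coordinate of ${\cal C}_\varphi g$ that corresponds to $e^{it\cdot\theta}$. Therefore $|Kg|\le|{\cal C}_\varphi g|$.

Write $\|b\|_R=\sup|b|/w_R$. Let ${\cal B}_r$ be the space of real continuous functions $b$ with $\|b\|_r<\infty$ and with Fourier transform supported in $\{1/(2r)\le|\xi|\le2/r\}$. For the fixed functions $\Psi,\chi,a,\psi$, a subscript $r$ denotes the dilation, as in $\chi_r(x)=r^{-d}\chi(x/r)$.

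\begin{lemma}\label{band}
There is a power of two $R_0\ge1$ such that, for $R\ge r\ge R_0$ and $b\in{\cal B}_r$,
\[
\|(I-P)b\|_R\le C\omega(r)\|b\|_R,\qquad \Big|\int gb\Big|\le\frac{C}{\omega(r)}\|b\|_R\,Y(R).
\]
\end{lemma}
{\bf Proof: }
Let $\|b\|_R=1$. Take a real even Schwartz function $\Psi$ with $\int\Psi=0$ and $\hat\Psi=1$ on $\{1/2\le|\xi|\le2\}$. Then $b=\Psi_r*b$. Since
\begin{equation}\label{peetre}
w_R(x-y)\le(1+|y|/r)^\gamma w_R(x),
\end{equation}
we get $|\partial^\alpha b|\le Cr^{-|\alpha|}w_R$ for $|\alpha|\le2$. Put $F(y)=\frac12(b(x+y)+b(x-y))-b(x)$. Using Taylor's formula when $v\le r$, and (\ref{A1}) when $v>r$, we obtain
\[
\E|F(vU)|\le C\min\Big(1,\frac{v^2}{r^2}\Big)w_R(x),\qquad
\E|\nabla F(vU)|\le\frac Cr\min\Big(1,\frac vr\Big)w_R(x).
\]
The first bound and Lemma \ref{uni}(a) prove the first assertion.

The divergence theorem gives
\[
\Big|\int_{B_v}\cos(t\cdot y)F(y)dy\Big|\le C\int_{\partial B_v}|F|+C\int_{B_v}|\nabla F|\le C\int_{B_v}\Big(\frac{|F|}v+|\nabla F|\Big).
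\]
Since $Db(x)=\E[\cos(t\cdot\ep)F(\ep)]$, it follows that
\begin{equation}\label{D}
\|Db\|_R\le Cr^{-1}\E\min(1,V/r)\le Cr^{-1}\omega(r)^{1/2}.
\end{equation}

Let $\mu_s=e^{-s}\sum_{n\ge0}s^nf^{*n}/n!$. This is a ball mixture, say the law of $V_sU$. Take $s=M/\omega(r)$. If $Z$ is a standard normal vector, Lemma \ref{uni}(a) gives
\[
\E e^{-|V_sU|^2/2r^2}=\E e^{-s(1-\hat f(Z/r))}\le\E e^{-cM\min(1,|Z|^2)}.
\]
Hence $V_s/r\to\infty$ in probability as $M\to\infty$, uniformly in $r$. A translation by $y$ changes the uniform density on $B_v$ by at most $C|y|/v$ in $L^1$, and $\int\Psi=0$. So the function $\nu=\mu_s*\Psi_r$ satisfies $\|\nu\|_1\le C\E\min(1,r/V_s)$. By H\"older's inequality, (\ref{A1}) and (\ref{peetre}),
\[
|\mu_s*b|=|\nu*b|\le\|\nu\|_1^{1/7}\big(|\nu|*w_R^{7/6}\big)^{6/7}\le C\|\nu\|_1^{1/7}w_R .
\]
We fix $M$ so large that $\|\mu_s*b\|_R\le1/4$.

Now let $b_1=\int_0^s\mu_u*b\,du$. It belongs to ${\cal B}_r$, and $\|b_1\|_R\le Cs$ by (\ref{A1}). Since $(I-P)b_1=b-\mu_s*b$, we can write
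\[
b=\kappa^{-1}Kb_1+b_2,\qquad b_2=\mu_s*b-\kappa^{-1}Db_1\in{\cal B}_r .
\]
By (\ref{D}), $\|b_2\|_R\le\frac14+CM(r^2\omega(r))^{-1/2}$. This is at most $\frac12$ if $r\ge R_0$ and $R_0$ is large. Thus
\[
\Big|\int gb\Big|\le CsY(R)+\Big|\int gb_2\Big|,
\]
and iterating this inequality proves the second assertion. \qed

Fix a smooth radial probability density $a$, supported in $\{1/2<|x|<4\}$ and positive on $\{1\le|x|\le2\}$. For $2^k\ge R_0$ put $\omega_k=\omega(2^k)$, $Y_k=Y(2^k)$ and
\[
G_k=\int g\,a_{2^k},\qquad Z_k=\frac{2^{-kd}Y_k}{\omega_k}+2^{-3k}g^* .
\]
Let $R_0\le2^m\le2^k$. An \emph{$(m,k)$-packet of mass $A$} is an even function $b(x)=\im(e^{i\eta\cdot x}\beta(x))$, where $|\eta|\le1/(2R_0)$ and $\beta$ is a smooth function that vanishes outside $B_{2^{k+4}}$ and satisfies
\[
|\partial^\alpha\beta|\le A\,2^{-kd}2^{-m|\alpha|},\qquad|\alpha|\le3 .
\]

\begin{lemma}\label{packet}
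Every $(m,k)$-packet $b$ of mass $A$ satisfies
\[
\Big|\int gb-G_k\int b\Big|+\Big|\int(Pg)b-G_k\int b\Big|\le CA\big((1+k-m)Z_k+2^{-3m}g^*\big).
\]
\end{lemma}
{\bf Proof: }
Put $R=2^k$, $\sigma=2^m$ and $\Omega(x)=(1+|x|/R)^{-d-1}$. We may assume $A=R^d$. Let $\chi$ be a real radial Schwartz function with $\hat\chi=1$ on $B_1$ and $\hat\chi=0$ outside $B_2$. With $r$ running over the powers of two, we have the uniformly convergent decomposition
\[
b=b^\sharp+\sum_{r\ge R_0}b_{[r]},\qquad b^\sharp=b-\chi_{R_0}*b,\qquad b_{[r]}=(\chi_r-\chi_{2r})*b\in{\cal B}_r .
\]

For all $r\le R$ we have $|b_{[r]}|\le C\Omega$. Suppose that $r\le\sigma$ and $r|\eta|\notin[1/2,2]$; the second condition excludes at most three values of $r$. Then the kernel $(\chi_r-\chi_{2r})(y)e^{-i\eta\cdot y}$ annihilates polynomials, and Taylor's formula for $\beta$ gives $|b_{[r]}|\le C(r/\sigma)^3\Omega$. The same argument gives $|b^\sharp|\le C\sigma^{-3}\Omega$, because $|\eta|<1/R_0$. Using (\ref{star}), we obtain
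\begin{equation}\label{small}
\sum_{R_0\le r\le R}\|b_{[r]}\|_R\le C(1+k-m),\qquad\int(g+Pg)|b^\sharp|\le C\sigma^{-3}R^dg^* .
\end{equation}
For $r>R$ we have $\|b_{[r]}\|_r\le C(R/r)^d$. We also have $Y(r)\le(r/R)^\gamma Y(R)$ and $\omega(r)\ge(R/r)^2\omega(R)$.

Consider now $b^\circ=b-(\int b)a_R$. It satisfies (\ref{small}), since $a_R$ is a $(k,k)$-packet of mass $C$. It is even and has integral zero, so its moments of order $0$ and $1$ vanish. Hence $\|b^\circ_{[r]}\|_r\le C(R/r)^{d+2}$ for $r>R$. Applying Lemma \ref{band} to each term, we get
\[
\Big|\int gb^\circ\Big|\le C\frac{Y(R)}{\omega(R)}\Big(1+k-m+\sum_{r>R}(R/r)^{d-\gamma}\Big)+C\sigma^{-3}R^dg^* .
\]
This is the desired bound for the first term.

Applying both assertions of Lemma \ref{band} to the functions $(I-P)b_{[r]}$, we find in the same way
\[
\Big|\int g\,(I-P)b\Big|\le C(1+k-m)Y(R)+C\sigma^{-3}R^dg^* .
\]
Since $\omega\le1$, the bound for the second term follows. \qed

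The function $a_{2^{k+1}}$ is also a $(k,k)$-packet of mass $C$. Therefore
\begin{equation}\label{step}
|G_k-G_{k+1}|\le CZ_k .
\end{equation}

\begin{prop}\label{low}
If $d\le2$ and the integral in (\ref{crit}) is finite, there is a bounded smooth $\varphi:\R^d\to\mathbb C^{7d+1}$ such that $P\varphi$ is not almost admissible.
\end{prop}
{\bf Proof: }
\emph{Step 1: the function $\varphi$.} By Lemma \ref{uni}(c), $|c(R,\tau)|\le CR_0$ when $|\tau|>1/(4R_0)$, while $L(R)\to\infty$. The second part of Lemma \ref{uni}(c) then provides, for all large $k$, a number $\tau_k$ such that
\begin{equation}\label{tau}
|\tau_k|\le\frac1{4R_0},\qquad L_k\le C(|c_k|+2^k\omega_k),\qquad\mbox{where }c_k=c(2^k,\tau_k).
\end{equation}
Let $k_0$ be a large integer, to be chosen in Step 4. Until then no constant depends on $k_0$.

Take a smooth radial $\zeta$ with values in $[0,1]$, equal to $1$ on $\{1/4\le|x|\le9\}$ and to $0$ outside $\{1/8<|x|<16\}$. Put $\zeta^l(\theta)=\zeta(2^{-l}\theta)$ and $\varphi_{l,j}(\theta)=\zeta^l(\theta)e^{i\tau_l\theta_j}$. The coordinates of $\varphi$ are $e^{it\cdot\theta}$ and
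\[
\sum_{l\ge k_0,\ l\equiv s\ ({\rm mod}\ 7)}\varphi_{l,j},\qquad 0\le s\le6,\quad1\le j\le d .
\]
In each sum at most one term is nonzero at any point, so $\varphi$ is bounded and smooth.

\emph{Step 2: testing at the scale $R=2^k$, $k\ge k_0$.} The radial function $a_R-a_{2R}$ has integral zero. It is therefore the divergence of a smooth odd vector field $u$, which is supported in $\{R/2\le|x|\le8R\}$ and satisfies $|\partial^\alpha u|\le CR^{1-d-|\alpha|}$ for $|\alpha|\le5$. For $l\ge k_0$ with $l\equiv k$ (mod 7), put
\[
I_{l,j}=\im\int u_j(x)e^{-i\tau_kx_j}\,{\cal C}_{\varphi_{l,j}}g(x)\,dx .
\]
The sum over $l$ involves one coordinate of ${\cal C}_\varphi g$. Hence
\begin{equation}\label{total}
\Big|\sum_lI_{l,j}\Big|\le C2^{k(1-d)}Y_k\le C2^k\omega_kZ_k .
\end{equation}
By the symmetry of $P$ we have $I_{l,j}=\int gb-\int(Pg)b'$ and $\int b=\int b'$, where
\begin{align*}
b(x)&=\im\Big(e^{i(\tau_l-\tau_k)x_j}\,\zeta^l(x)\,\E[e^{-i\tau_k\ep_j}u_j(x+\ep)]\Big),\\
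b'(x)&=\im\Big(e^{i(\tau_l-\tau_k)x_j}\,u_j(x)\,\E[e^{i\tau_l\ep_j}\zeta^l(x+\ep)]\Big).
\end{align*}
Both functions are even, because $u_j$ is odd, $\zeta^l$ is even and $\ep$ is symmetric.

Suppose first that $l=k$. By isotropy, $\E\sin(\tau_k\ep_j)=0$, and $\E[\ep\sin(\tau_k\ep_j);|\ep|\le R]$ is $c_k$ times the $j$-th basis vector. Since $\zeta^k=1$ on the support of $u$, we have $b=-c_k\partial_ju_j-b''$, with
\[
b''(x)=\zeta^k(x)\,\E\Big[\sin(\tau_k\ep_j)\big(u_j(x+\ep)-u_j(x)-\ep\cdot\nabla u_j(x)1_{|\ep|\le R}\big)\Big].
\]
By Taylor's formula, $b''$ is a $(k,k)$-packet of mass $C2^k\omega_k$. The same holds for
\[
b'(x)=u_j(x)\,\E[\sin(\tau_k\ep_j)(\zeta^k(x+\ep)-1)],
\]
because only the event $|\ep|\ge R/4$ contributes. As $\int b''=-\int b'$, Lemma \ref{packet} gives
\begin{equation}\label{diag}
\Big|\sum_jI_{k,j}+c_k(G_k-G_{k+1})\Big|\le C2^k\omega_kZ_k .
\end{equation}

Suppose next that $l\ne k$, and put $m=\min(k,l)$, $n=\max(k,l)$. The supports of $u$ and $\zeta^l$ are at distance at least $2^{n-4}$. At such distances, unimodality gives
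\[
f\le C2^{-nd}\pi_n,\qquad\mbox{where }\pi_n=\PP(2^{n-5}<|\ep|\le2^{n-4}).
\]
Therefore $b$ is an $(m,l)$-packet and $b'$ is an $(m,k)$-packet, both of mass $C2^k2^{(l-n)d}\pi_n$. We apply Lemma \ref{packet} to each of them, and we bound $G_l-G_k$ by (\ref{step}). This yields
\[
|I_{l,j}|\le C2^k2^{(l-n)d}\pi_n\sum_{i=m}^n(1+i-m)Z_i .
\]
Note that $\sum_{l\ge i}\pi_l\le C\omega_i$. Also $\omega_iZ_i\le2^{-(i-k)d/4}\omega_kZ_k$ for $i\ge k$, because $Y_i\le2^{(i-k)\gamma}Y_k$. Exchanging the sums, we get
\begin{equation}\label{off}
\sum_{l>k}|I_{l,j}|\le C2^k\omega_kZ_k,\qquad
\sum_{l<k}|I_{l,j}|\le C2^k\omega_k\sum_{i=k_0}^k2^{(i-k)d}Z_i .
\end{equation}

\emph{Step 3: summation over the scales.} The estimates (\ref{total})--(\ref{off}) bound $|c_k|\,|G_k-G_{k+1}|$, and (\ref{step}) bounds $2^k\omega_k|G_k-G_{k+1}|$. By (\ref{tau}),
\[
L_k|G_k-G_{k+1}|\le C2^k\omega_k\sum_{i=k_0}^k2^{(i-k)d}Z_i .
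\]
Since $\omega_k\le\omega_i$ for $i\le k$, and $2^k\omega_k\le2L_k$, it follows that
\[
|G_k-G_{k+1}|\le C\rho_k^{1/2}2^{-kd/2}\sum_{i=k_0}^kY_i+Cg^*\sum_{i=k_0}^k2^{(i-k)d-3i}.
\]
Put $\alpha_i=\sum_{k\ge i}2^{(i-k)d/2}\rho_k^{1/2}$. This sequence is square summable, because $\sum\rho_k<\infty$. As $G_k\to0$, we obtain
\begin{equation}\label{supG}
\sup_{k\ge k_0}G_k\le C\sum_{i\ge k_0}\alpha_i2^{-id/2}Y_i+C2^{-3k_0}g^* .
\end{equation}

\emph{Step 4: conclusion.} The integral of $g$ over $\{2^k\le|x|\le2^{k+1}\}$ is at most $C2^{kd}G_k$. By Lemma \ref{packet} applied to $\psi_{2^{k_0}}$, its integral over $B_{2^{k_0}}$ is at most $C2^{k_0d}(G_{k_0}+Z_{k_0})$. Hence $g^*\le C2^{k_0d}(\sup_{k\ge k_0}G_k+Z_{k_0})$, and (\ref{supG}) gives
\[
g^*\le C2^{k_0d}\int|{\cal C}_\varphi g|\,W+C2^{k_0(d-3)}g^*,
\]
where
\[
W=\frac{2^{-k_0d}}{\omega_{k_0}}w_{2^{k_0}}+\sum_{i\ge k_0}\alpha_i2^{-id/2}w_{2^i}.
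\]
We now fix $k_0$ so that the last term of the inequality is at most $g^*/2$.

The function $W$ is bounded and radially nonincreasing. It belongs to $L^2$, because for $i\le k$
\[
2^{-(i+k)d/2}\int w_{2^i}w_{2^k}\le C2^{-(i+k)d/2}\,2^{i\gamma}2^{k(d-\gamma)}=C2^{-(k-i)d/4}.
\]
By the Cauchy--Schwarz inequality and (\ref{star}),
\[
(g^*)^2\le C\Delta_\varphi(g)\int(Pg)W^2\le C\Delta_\varphi(g)\,g^* .
\]
Thus $\Delta_\varphi(g)\ge cg^*\ge c\int_{B_1}g$, and Lemma \ref{stein} completes the proof. \qed

\subsection{The characterization}

\begin{theorem}\label{char}
Let $f$ be a radially nonincreasing density on $\R^d$. The flat prior is strongly admissible if and only if
\[
\int_1^\infty\frac{dR}{R^{d-1}L(R)^2}=\infty .
\]
In that case $P\varphi$ is admissible in the usual sense for every bounded measurable $\varphi$.
\end{theorem}
{\bf Proof: }
If the integral diverges, Lemma \ref{uni}(b) allows us to apply Proposition \ref{main1} with $\lambda(R)=CL(R)/R$. If it converges, use Proposition \ref{high} when $d\ge3$ and Proposition \ref{low} when $d\le2$. \qed

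\begin{remark}\label{scalar}
The divergence of the integral is also sufficient when only real-valued functions are considered. In Section 5 we show that it is necessary in this weaker sense for the Student and stable families in dimensions one and two. We do not prove this for a general $f$, nor for all the densities covered by Proposition \ref{high}.
\end{remark}

\section{Significance of the criterion}

The step of Eaton's walk has characteristic function $|\hat f|^2$. By the theorem of Chung and Fuchs \cite{CF}, the walk is recurrent if and only if $\int_{B_1}(1-|\hat f(\xi)|^2)^{-1}d\xi=\infty$. For unimodal $f$, Lemma \ref{uni}(a) turns this condition into (\ref{rec}). The steps have a density, so local recurrence would force the walk to return infinitely often to $B_1$ from almost every point of $B_1$. A transient walk is therefore not locally recurrent.

\subsection{The Student and stable distributions}

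The Student density with $\alpha>0$ degrees of freedom is $f(y)=c(1+|y|^2/\alpha)^{-(d+\alpha)/2}$. The isotropic stable density of index $\alpha<2$ has $\hat f(\xi)=e^{-|\xi|^\alpha}$. Both are unimodal and satisfy $T(r)\asymp r^{-\alpha}$ for $r\ge1$. Thus $L(R)\asymp R^{\max(1-\alpha,0)}$ for $R\ge1$, and Theorem \ref{char} and (\ref{rec}) give
\[
\begin{array}{c|c|c}
 &\mbox{Eaton's walk is recurrent}&\mbox{the prior is strongly admissible}\\ \hline
d=1&\alpha\ge1&\alpha\ge1/2\\
d=2&\alpha\ge2&\alpha\ge1\\
d\ge3&\mbox{never}&\mbox{never}
\end{array}
\]
The criterion also decides the logarithmic borderline. If $d\le2$, $f$ is unimodal and $T(r)\asymp r^{-d/2}(\log r)^b$ at infinity, then the flat prior is strongly admissible if and only if $b\le1/2$.

\subsection{The Cauchy distribution: failure of the converse of Eaton's theorem}

The case $d=2$, $\alpha=1$ of the table deserves a separate statement.

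\begin{theorem}\label{cauchy}
Let $f(y)=(2\pi)^{-1}(1+|y|^2)^{-3/2}$ on $\R^2$. With the flat prior, the posterior mean of every bounded measurable function of $\theta$, real or vector-valued, is admissible, and Eaton's chain is transient.
\end{theorem}
{\bf Proof: }
Here $T(r)=(1+r^2)^{-1/2}$. So $L\le1$ and (\ref{crit}) holds. On the other hand $\hat f(\xi)=e^{-|\xi|}$, and $(1-e^{-2|\xi|})^{-1}$ is locally integrable in the plane. \qed

\begin{remark}
In this example $\E\min(|\ep|,R)\asymp\log R$, so Theorem \ref{suff} does not apply. The cancellation measured by $N(R)$ is essential.
\end{remark}

\subsection{Quadratically regular problems}

Eaton's theorem covers more than quadratic estimation. Let $Q_x$ and $Q^g_x$ be the posteriors for the flat prior and for the prior $g(\theta)d\theta$. The theorem applies to the \emph{quadratically regular} problems of \cite{Ea92}, in which the excess Bayes risk of the formal Bayes rule under the prior $g$ is at most a constant times
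\[
{\cal V}(g)=\int\|Q^g_x-Q_x\|_{TV}^2\,Pg(x)\,dx .
\]
Recurrence is not necessary for this whole class either.

Take $d=1$, the Student density with $1/2<\alpha<1$, and $g_R(x)=(1+|x|/R)^{-1-\alpha}$ with $R\ge1$. Put $s=R+|x|$. If $|y|\le s/2$, then $|g_R(x+y)-g_R(x)|\le Cg_R(x)|y|/s$. If $|y|>s/2$, then $f(y)\le Cs^{-1-\alpha}$. Since $\int g_R=CR$,
\[
\E|g_R(x+\ep)-g_R(x)|\le Cg_R(x)s^{-\alpha}+CRs^{-1-\alpha}\le CR^{-\alpha}g_R(x).
\]
For large $R$ it follows that $Pg_R\ge g_R/2$ and
\[
\|Q_x^{g_R}-Q_x\|_{TV}\le\frac{2\,\E|g_R(x+\ep)-g_R(x)|}{Pg_R(x)}\le CR^{-\alpha}.
\]
Hence ${\cal V}(g_R)\le CR^{1-2\alpha}\to0$, while $g_R$ increases to $1$. By Blyth's argument \cite{Bl}, the formal Bayes rule is almost admissible in every quadratically regular problem. Yet the walk is transient.

\section{Example}

We finish with an explicit improvement, for a real-valued function, below the threshold $\alpha=d/2$. Let $0<\alpha<\min(1,d/2)$. Suppose that $f$ is unimodal and bounded, and that $|y|^{d+\alpha}f(y)\to c_0>0$ as $|y|\to\infty$. This includes the Student and stable densities. Choose $0<s<d/2-\alpha$, and put
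\[
\beta=\alpha+s,\qquad h(x)=\min(1,|x|^{-\beta}),\qquad\varphi_0(x)=\min(1,|x|^{-s}).
\]
Note that $\alpha+\beta+s=2\beta<d$. We will show that $P\varphi+ch$ has everywhere a smaller risk than $P\varphi$, where $\varphi=\min(\varphi_0,R_1^{-s})$, $R_1$ is large and $c$ is small.

Let $\ep'$ be an independent copy of $\ep$. For any bounded real $\varphi$,
\begin{equation}\label{ex}
{\cal R}(P\varphi,\theta)-{\cal R}(P\varphi+ch,\theta)=2c\,\Gamma\varphi(\theta)-c^2P(h^2)(\theta),
\end{equation}
where
\begin{align*}
\Gamma\varphi(\theta)&=\E\big[h(\theta+\ep)\big(\varphi(\theta)-\varphi(\theta+\ep+\ep')\big)\big]\\
&=\E\big[h(\theta+\ep)\big(\varphi(\theta)-\varphi(\theta+\ep)\big)\big]+P\big(h\,(I-P)\varphi\big)(\theta).
\end{align*}

We first compute the behavior of $\Gamma\varphi_0$ at infinity. Write $\theta=Re$ with $|e|=1$, and substitute $\theta+\ep=Ry$. By dominated convergence, as $R\to\infty$,
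\begin{align*}
R^{2\beta}\,\E\big[h(\theta+\ep)(\varphi_0(\theta)-\varphi_0(\theta+\ep))\big]&\to c_0\int\frac{|y|^{-\beta}(1-|y|^{-s})}{|y-e|^{d+\alpha}}dy,\\
R^{2\beta}\,h(\theta)\,(I-P)\varphi_0(\theta)&\to c_0\int\frac{1-|y|^{-s}}{|y-e|^{d+\alpha}}dy .
\end{align*}
The integrals converge absolutely, because $\alpha<1$ and $\beta+s<d$.

If a bounded function $v$ satisfies $|x|^{2\beta}v(x)\to A$ at infinity, then so does $Pv$. Indeed, dominated convergence applies on the event $|\ep|\le|x|/2$, and the complementary event contributes $O(|x|^{-2\beta-\alpha})$ since $2\beta<d$. Therefore $R^{2\beta}P(h^2)(\theta)\to1$ and $R^{2\beta}\Gamma\varphi_0(\theta)\to c_0\Lambda$, where
\begin{align*}
\Lambda&=\int\frac{(1+|y|^{-\beta})(1-|y|^{-s})}{|y-e|^{d+\alpha}}dy\\
&=\int_{|y|>1}\frac{(1+|y|^{-\beta})(1-|y|^{-s})(1-|y|^{2\beta-d})}{|y-e|^{d+\alpha}}dy>0 .
\end{align*}
The second equality comes from the inversion $y\mapsto y/|y|^2$ of the unit ball.

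We can thus choose $R_1\ge1$ and $c>0$ such that $\Gamma\varphi_0\ge cP(h^2)$ for $|\theta|\ge R_1$. In this region $\varphi=\varphi_0$, and $\varphi\le\varphi_0$ everywhere, so $\Gamma\varphi\ge\Gamma\varphi_0$ there. For $|\theta|\le R_1$ the function $\varphi$ takes its maximal value, and $\Gamma\varphi(\theta)>0$ because $f$ is positive. By continuity, after decreasing $c$ we have $\Gamma\varphi\ge cP(h^2)$ on all of $\R^d$. The difference (\ref{ex}) is then at least $c^2P(h^2)>0$.

Consequently, for the Student and stable families in dimensions one and two, the threshold $\alpha=d/2$ is the same for real-valued and for vector-valued functions.

\end{document}
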